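\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1 (#2).} }

\begin{document}
\title{Well-posedness of a dissolution--precipitation problem in Wasserstein distances: general rate functions and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Portegies and Peletier proved existence and Wasserstein contraction for a moving-boundary model of crystal dissolution and precipitation, with an affine rate function and in one space dimension. We study the problem without these two restrictions. In one dimension we construct solutions for every continuous rate function of the correct sign and for measure data. We characterize, for each $p\in[1,\infty]$, the rate functions that give contraction in the $p$-Wasserstein distance, and we prove a stability estimate, uniform in time, for all increasing bi-Lipschitz rates. In higher dimensions the answer depends on the regularity of the interface. Classical solutions satisfy a Wasserstein estimate; near any smooth equilibrium they are global, and they contract up to a factor close to one. Weak solutions with Lipschitz interfaces are not unique, even for an affine rate and smooth radial data, so that they contract in no distance at all.
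\end{abstract}

\section{Introduction}

\subsection{Wasserstein methods for moving boundaries}

When a diffusion equation is written as a Wasserstein gradient flow \cite{JKO,AGS}, convexity of the energy turns into a contraction property of the solutions. Portegies and Peletier \cite{PP} showed that a reacting boundary fits into this picture. For a model of crystal dissolution and precipitation they attached a point mass to each end of the fluid interval, and obtained weak solutions that contract in the quadratic Wasserstein distance. Their construction needs an affine reaction rate and a single space dimension, and they identify these as the two main limitations of the theory. The later variational treatments of related models in \cite{Zaal,MVZ} keep a linear kinetic law, and are radial or one-dimensional.

This paper asks how much of their theorem survives when the two restrictions are dropped.

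\subsection{The model and its energy}

The unknowns are a bounded fluid region $\Omega(t)\subset\R^d$ and the water fraction $\rho$ in it. With $n$ the outer normal and $v_n$ the normal velocity, they satisfy
\begin{equation}\label{pb}
\partial_t\rho=\Delta\rho\ \text{ in }\Omega(t),\qquad
\partial_n\rho=-\rho v_n\ \text{ and }\ v_n=f(\rho)\ \text{ on }\partial\Omega(t).
\end{equation}
Our standing assumption on the rate function is that, for some $\alpha>0$,
\begin{equation}\label{F}
f\in C([0,\infty))\qquad\text{and}\qquad (s-\alpha)f(s)\ge0\quad\text{for all }s\ge0.
\end{equation}
The crystal thus dissolves where $\rho>\alpha$ and grows where $\rho<\alpha$, and both may happen at once. Every domain filled with $\rho=\alpha$ is an equilibrium. Along smooth solutions the energy $E=\int_\Omega(\rho\log\rho+\alpha)$ satisfies
\begin{equation}\label{diss}
\frac{d}{dt}E=-\int_{\Omega(t)}\frac{|\nabla\rho|^2}{\rho}-\int_{\partial\Omega(t)}(\rho-\alpha)f(\rho).
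\end{equation}

\subsection{Weak solutions}

In one dimension we take $\Omega=(L,R)$, as in \cite{PP}. Let $G$ be the set of triples $\mu=(m,L,R)$, where $L<R$ and $m$ is a probability measure on $[L,R]$. We set $E(\mu)=\infty$ if $m$ has no density.

\begin{Definition}\label{def:weak}
A curve $\mu:[0,\infty)\to G$ is a \emph{weak solution} if
\begin{enumerate}
\item $t\mapsto m_t$ is weakly continuous, and $L,R$ are continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$;
\item there are non-negative $\rho_\pm\in L^1_{\rm loc}((0,\infty))$ such that $R'=f(\rho_+)$ and $L'=-f(\rho_-)$ a.e., and such that for all $\xi\in C_c^\infty((0,\infty)\times\R)$
\begin{equation}\label{weak}
\int_0^\infty\!\!\int(\xi_t+\xi_{xx})\,dm_t\,dt=\int_0^\infty\bigl[\rho_+\xi_x(t,R)-\rho_-\xi_x(t,L)\bigr]dt.
\end{equation}
\end{enumerate}
\end{Definition}

\begin{Remark}
We do not assume that $m_t$ has a density, or that $\rho_\pm$ are traces. If $f(s)=(s-\alpha)/\beta$, then $\rho_+=\alpha+\beta R'$ and $\rho_-=\alpha-\beta L'$, and \eqref{weak} becomes the identity used in \cite{PP}. There a bound on the energy is assumed instead of absolute continuity of $L$ and $R$. For data of finite energy the solution constructed below satisfies both definitions, so the two theories describe the same solution.
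\end{Remark}

For $d\ge2$ we fix a bounded open set $\Omega_*$ with smooth boundary $\Sigma$ and outer normal $\nu$. For $h:\Sigma\to[-a,a]$ we write $\Omega_h$ for the domain bounded by $\{y+h(y)\nu(y):y\in\Sigma\}$. The width $a$ and a map $\Theta_h:\Omega_*\to\Omega_h$ are specified in Section~\ref{sec:notation}.

\begin{Definition}\label{def:lip}
Let $h:[0,T]\times\Sigma\to[-a,a]$ be Lipschitz and $Q=\{(t,x):0<t<T,\ x\in\Omega_{h(t)}\}$. The pair $(h,\rho)$ is a \emph{Lipschitz solution} if $\rho\in C(\overline Q)$ is positive, $\nabla\rho\in L^2(Q)$,
\begin{equation}\label{lin}
\iint_Q(\rho\,\xi_t-\nabla\rho\cdot\nabla\xi)=-\int_{\Omega_{h(0)}}\rho_0\,\xi(0,\cdot)\qquad\text{for all }\xi\in C_c^\infty([0,T)\times\R^d),
\end{equation}
and $v_n=f(\rho)$ a.e.\ on the moving boundary. It is a \emph{classical solution} if in addition $h$ and $\rho\circ\Theta_h$ are of class $C^{2+\gamma,1+\gamma/2}$, for a fixed $\gamma\in(0,1)$. A solution on $[0,\infty)$ is a solution on every $[0,T]$.
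\end{Definition}

For $d=1$ one integration by parts turns \eqref{lin} into \eqref{weak}. Lipschitz solutions are therefore the analogue of a rather regular subclass of the weak solutions.

\subsection{Main results and plan of the paper}

On $G$ let $W_{p,\beta}$ be the $p$-Wasserstein distance between the measures $m+\beta\delta_L+\beta\delta_R$. For $p=\infty$ it does not depend on $\beta>0$, and we write $W_\infty$.

\begin{Theorem}[One dimension]\label{th:1d}
Let $f$ satisfy \eqref{F}.
\begin{enumerate}
\item Every $\mu_0\in G$ is the initial datum of a weak solution such that $L,R\in C^1((0,\infty))$ and, for $t>0$, $m_t$ has a bounded density and $E(\mu(t))\le E(\mu_0)$.
\item The distance $W_\infty$ is non-increasing along all pairs of weak solutions if and only if $f$ is non-decreasing. In that case weak solutions are unique.
\item Suppose that all difference quotients of $f$ lie in $[1/\beta_2,1/\beta_1]$, where $0<\beta_1\le\beta_2<\infty$, and let $\beta=(\beta_1+\beta_2)/2$. Then any two weak solutions satisfy
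\begin{equation}\label{Wp}
W_{p,\beta}(\mu^0(t),\mu^1(t))\le\Bigl(\frac{\beta_2}{\beta_1}\Bigr)^{1/p}W_{p,\beta}(\mu^0(0),\mu^1(0))\qquad\text{for all }t\ge0,\ 1\le p<\infty.
\end{equation}
\item Let $1\le p<\infty$ and $\beta>0$. Then $W_{p,\beta}$ is non-increasing along all pairs of weak solutions if and only if $f(s)=(s-\alpha)/\beta$.
\end{enumerate}
\end{Theorem}

The case treated in \cite{PP} is $\beta_1=\beta_2$ and $p=2$, with absolutely continuous data. For $d\ge2$ and two states of equal mass, the counterpart of $W_{2,\beta}$ is given by
\[
\cD^2=W_2^2\bigl(\rho^0 1_{\Omega_{h^0}},\,\rho^1 1_{\Omega_{h^1}}\bigr)+\beta\int_\Sigma|h^0-h^1|^2 .
\]

\begin{Theorem}[Classical solutions]\label{th:cl}
Let $d\ge2$, $f\in C^4$, $f'>0$, $f(\alpha)=0$ and $\beta=1/f'(\alpha)$. Consider data $h_0\in C^{2+\gamma}(\Sigma)$ with $|h_0|<a$, and positive $\rho_0\in C^{2+\gamma}(\overline{\Omega_{h_0}})$ with $\partial_n\rho_0=-\rho_0f(\rho_0)$.
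\begin{enumerate}
\item There is a unique classical solution for a short time. Any two classical solutions of equal mass on $[0,T]$ satisfy $\cD(t)\le C\,\cD(0)$. Apart from $\Sigma$, $f$ and $T$, the constant depends only on bounds for $1/\rho^i$ and for the spatial $C^2$ norms of $h^i$ and $\rho^i$.
\item There are $\e_0,C>0$ with the following property. If $\|h_0\|_{C^{2+\gamma}}+\|\rho_0-\alpha\|_{C^{2+\gamma}}\le\e\le\e_0$, then the solution is global and converges exponentially to an equilibrium. Any two such solutions of equal mass satisfy
\[
\cD(t)\le(1+C\e)\,\cD(s)\qquad\text{for all }0\le s\le t<\infty.
\]
\end{enumerate}
\end{Theorem}

No sign is imposed on $\rho_0-\alpha$ here. The last result shows that some restriction on the regularity is necessary.

\begin{Theorem}[Non-uniqueness]\label{th:non}
Let $d\ge2$ and let $f$ satisfy \eqref{F}.
\begin{enumerate}
\item Let $\rho_0>0$ be H\"older continuous on $\overline{\Omega_*}$, with $f(\rho_0)\ne0$ on $\Sigma$. Then for some $T>0$ there is a continuum of Lipschitz solutions on $[0,T]$ with initial datum $(\Omega_*,\rho_0)$.
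\item If $0<f(s)\le k_0(s-\alpha)$ on $(\alpha,2\alpha]$ for some $k_0$, then there is a ball, with a smooth radial density on it, from which infinitely many Lipschitz solutions on $[0,\infty)$ start.
\end{enumerate}
All these solutions satisfy the energy identity \eqref{diss}.
\end{Theorem}

Section~\ref{sec:notation} collects notation. We prove contraction in $W_\infty$ in Section~\ref{sec:contr}, existence in Section~\ref{sec:ex}, and the rest of Theorem~\ref{th:1d} in Section~\ref{sec:Wp}. Theorems~\ref{th:cl} and~\ref{th:non} are proved in Sections~\ref{sec:cl} and~\ref{sec:non}. The appendix treats the linear problem \eqref{lin}.

\subsection{Discussion}

\textbf{The rate function.}
For more regular data, one-dimensional problems of this type were solved by Van de Fliert and Van der Hout \cite{FH00} and, with nonlinear and even multivalued rates, by Van Noorden and Pop \cite{NP}. What Theorem~\ref{th:1d} adds is uniqueness in the class of Definition~\ref{def:weak}, measure data, the estimate \eqref{Wp}, and the two characterizations. Part~4 shows that the affine rate in \cite{PP} is forced by exact contraction in $W_{2,\beta}$, while parts~2 and~3 show that stability does not need it.

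Several of our tools are standard. The distribution function as an unknown is mentioned in \cite{PP}, where it is attributed to V\'azquez, and its order relation is applied to another free boundary problem in \cite{CDGP}. For contraction in all $W_p$ without a reacting boundary see \cite{CGT,NPS}. The interior part of our particle scheme is a known Lagrangian discretization; see for instance \cite{GT}.

\textbf{The space dimension.}
Classical solutions of related multidimensional problems with a kinetic law were constructed by Friedman and Hu \cite{FrHu} and by Yi and Liu \cite{YL}. For the classical Stefan problem, stability of steady states of arbitrary shape is due to Had\v zi\'c and Shkoller \cite{HS}. The existence part of Theorem~\ref{th:cl} follows the usual pattern, based on the transformation of Hanzawa \cite{Han}. The new point is the Wasserstein estimate, in which a term produced by the bulk transport cancels against a term produced by the kinetic law.

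The extension of \cite{PP} that one would most like is existence and contraction of weak solutions in every dimension. Theorem~\ref{th:non} disproves it for any notion of solution that contains the Lipschitz solutions, even if the energy identity is imposed. The reason is that a finely wrinkled interface sweeps out more volume at the same normal speed. Michor and Mumford \cite{MM} used such wrinkles to show that the $L^2$ metric on hypersurfaces induces the zero distance. For affine $f$ this metric is the boundary part of the dissipation tensor of \cite[Appendix~A]{PP}. Our proof uses the Baire category method \cite{DM}, in the form given by Kirchheim \cite{Kir} and by De Lellis and Sz\'ekelyhidi \cite{DS}. Non-uniqueness of a.e.\ solutions of a Hamilton--Jacobi equation with a prescribed speed is classical; here the speed depends on the unknown interface through the heat equation.

\textbf{What remains open.}
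For large data in $d\ge2$ we do not construct solutions past singularities, and we do not identify an admissibility condition that restores uniqueness among Lipschitz solutions. We also do not know the best constant in \eqref{Wp} when $\beta_1<\beta_2$.

\section{States and distances}\label{sec:notation}

\subsection{One dimension}

For $\mu=(m,L,R)\in G$ let $U(x)=m((-\infty,x])$. The quantile function is $X(z)=\inf\{x:U(x)>z\}$ for $0<z<1$, and we complete it by $X(0)=L$ and $X(1)=R$. Let $\omega=dz+\beta\delta_0+\beta\delta_1$ on $[0,1]$. Since monotone rearrangement is optimal on the line \cite[Chapter~2]{Vil},
\[
W_{p,\beta}(\mu^0,\mu^1)=\|X^0-X^1\|_{L^p(\omega)},\qquad 1\le p\le\infty.
\]
We call $\mu$ \emph{regular} if $X\in C^2([0,1])$ and $X'>0$. The density at $X(z)$ is then $1/X'(z)$. Integrating \eqref{weak} once in $x$, we find that every weak solution satisfies
\begin{equation}\label{Ueq}
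U_t-U_{xx}=\rho_+\delta_{R(t)}-\rho_-\delta_{L(t)}\qquad\text{in distributions on }(0,\infty)\times\R.
\end{equation}

\subsection{Several dimensions}

Choose $a>0$ such that $\Psi(y,s)=y+s\nu(y)$ embeds $\Sigma\times[-4a,4a]$ in $\R^d$. Fix $\psi\in C_c^\infty((-4a,4a))$ with $\psi(0)=1$ and $|\psi'|\le1/(2a)$. For Lipschitz $h$ with $|h|\le a$, put
\[
\Theta_h(\Psi(y,s))=\Psi(y,s+\psi(s)h(y)),
\]
and extend $\Theta_h$ by the identity. This is a bi-Lipschitz map of $\R^d$, and $\Omega_h=\Theta_h(\Omega_*)$. Let $S=D\nu$ be the shape operator. The Jacobian of $\Psi$ is $j(y,s)=\det(I+sS)$, and the normal velocity of $\partial\Omega_{h(t)}$ is
\[
v_n=\frac{h_t}{\Lambda(y,h,\nabla h)},\qquad \Lambda(y,s,p)=\bigl(1+|(I+sS)^{-1}p|^2\bigr)^{1/2}.
\]
The function $\Lambda$ is smooth, uniformly Lipschitz in $p$, and comparable to $1+|p|$.

For given $T$ and $h_0$, let $\cH_M$ be the set of Lipschitz functions on $[0,T]\times\Sigma$ with $h(0)=h_0$, $|h|\le a$ and $|h_t|+|\nabla h|\le M$ a.e. We equip it with the supremum norm.

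\begin{Lemma}\label{lem:lin}
Let $\rho_0$ be H\"older continuous, of any sign. For each $h\in\cH_M$ there is a unique solution $\rho$ of \eqref{lin} with $\rho,\nabla\rho\in L^2(Q)$. It conserves mass and has the following properties.
\begin{enumerate}
\item The function $\varrho[h]:=\rho\circ\Theta_h$ is H\"older continuous on $[0,T]\times\overline{\Omega_*}$, and $h\mapsto\varrho[h]$ is continuous on $\cH_M$ with respect to the supremum norms.
\item We have $\sup|\rho|\le C\sup|\rho_0|$ and $\sup|\rho(T)|\le C\|\rho\|_{L^2(Q)}$, with $C=C(\Sigma,M,T)$.
\item If $\Phi$ is of class $C^2$ on an interval containing the range of $\rho$, then $\int_{\Omega(t)}\Phi(\rho)$ is absolutely continuous, and
\begin{equation}\label{chain}
\frac d{dt}\int_{\Omega(t)}\Phi(\rho)=-\int_{\Omega(t)}\Phi''(\rho)|\nabla\rho|^2+\int_{\partial\Omega(t)}\bigl(\Phi(\rho)-\rho\Phi'(\rho)\bigr)v_n .
\end{equation}
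\end{enumerate}
\end{Lemma}

We defer the proof to the appendix. For a Lipschitz solution, the choice $\Phi(s)=s\log s+\alpha$ in \eqref{chain} gives \eqref{diss}.

\section{Contraction}\label{sec:contr}

In this section $d=1$ and $f$ is non-decreasing. We use no regularity beyond Definition~\ref{def:weak}.

\begin{Theorem}\label{th:comp}
Let $\mu^0,\mu^1$ be weak solutions. If $X^0\le X^1$ on $[0,1]$ at $t=0$, then the same holds for all $t>0$. Moreover $t\mapsto W_\infty(\mu^0(t),\mu^1(t))$ is non-increasing.
\end{Theorem}

Assume that the initial data are ordered, and measure the failure of the ordering at the boundary by
\[
\sigma(t)=\max_{0\le s\le t}\max\{0,\ L^0(s)-L^1(s),\ R^0(s)-R^1(s)\}.
\]
This function is continuous and non-decreasing, it is locally absolutely continuous on $(0,\infty)$, and $\sigma(0)=0$. The proof rests on two lemmas.

\begin{Lemma}\label{lem:order}
For $0\le t\le t_0$ and all $x$ we have $U^0(t,x+\sigma(t_0))\ge U^1(t,x)$.
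\end{Lemma}

\begin{proof}
Write $\sigma=\sigma(t_0)$, fix $\e>0$, and let $w(t,x)=U^1(t,x)-U^0(t,x+\sigma+\e)$ for $t\le t_0$. This function is bounded, compactly supported, and continuous in $t$ with values in $L^1$. Also $w(0,\cdot)\le0$. By \eqref{Ueq}, $w_t-w_{xx}\le0$ away from the two curves $x=R^1(t)$ and $x=L^0(t)-\sigma-\e$.

If $x>R^1(t)-\e$, then $U^0(t,x+\sigma+\e)=1$. If $x<L^0(t)-\sigma$, then $U^1(t,x)=0$. Hence $w\le0$ in a neighbourhood of both curves. Locally, $w_+$ is therefore either zero or the positive part of a subsolution of the heat equation, and the latter is again a subsolution, as one sees by mollifying. So $(\partial_t-\partial_{xx})w_+\le0$ on $(0,t_0)\times\R$. It follows that $\int w_+\,dx$ is non-increasing, and thus zero. Now let $\e\downarrow0$.
\end{proof}

\begin{Lemma}\label{lem:sigma}
We have $\sigma'=0$ almost everywhere.
\end{Lemma}

\begin{proof}
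Let $t_0>0$ be a Lebesgue point of $\rho^0_\pm$ and $\rho^1_\pm$ at which $\sigma,L^i,R^i$ are differentiable and the kinetic laws hold. Suppose that $\sigma'(t_0)>0$. Then $\sigma(t_0)>0$, and the maximum that defines it is attained at $s=t_0$. We treat the case $\sigma(t_0)=R^0(t_0)-R^1(t_0)$; the other one is its mirror image. Since $\sigma\ge R^0-R^1$ with equality at $t_0$, we have $f(\rho_+^0(t_0))-f(\rho_+^1(t_0))=\sigma'(t_0)>0$. By monotonicity of $f$,
\begin{equation}\label{gap}
\rho^0_+(t_0)>\rho^1_+(t_0).
\end{equation}

For $t\le t_0$ the function $Z(t,x)=U^0(t,x+\sigma(t_0))-U^1(t,x)$ is non-negative by Lemma~\ref{lem:order}, and it vanishes for $x>R^1(t)$. Since $L^i(t_0)<R^i(t_0)$, near $(t_0,R^1(t_0))$ it satisfies
\begin{equation}\label{Zeq}
Z_t-Z_{xx}=\rho_+^0\,\delta_{R^0(t)-\sigma(t_0)}-\rho_+^1\,\delta_{R^1(t)}.
\end{equation}
Let $g(z)=e^{4z}z_+^3$, so that $g''\ge4g'\ge0$. Let $\chi\ge0$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put
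\[
\phi(s,y)=\chi(y)\,g\bigl(y+1-(s+2)^2\bigr).
\]
Then $\phi\in C^2_c((-4,0)\times\R)$ and $\int\phi(s,0)\,ds>0$. For $y\le1$ we have $\phi_s+\phi_{yy}=g''-2(s+2)g'\ge0$.

Test \eqref{Zeq} with $\phi(s,y)$, where $s=(t-t_0)/r^2$, $y=(x-R^1(t_0))/r$ and $r$ is small. For $-4<s<0$ both curves in \eqref{Zeq} lie in $\{|y|\le Cr\}$. In particular $Z=0$ for $y\ge1$, so the left-hand side gives $-r^{-2}\iint Z(\phi_s+\phi_{yy})\,dx\,dt\le0$. The right-hand side gives
\[
r^2\Bigl[\bigl(\rho^0_+(t_0)-\rho^1_+(t_0)\bigr)\int\phi(s,0)\,ds+o(1)\Bigr],
\]
which is positive by \eqref{gap}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
By Lemma~\ref{lem:sigma}, $\sigma\equiv0$. Thus $L^0\le L^1$ and $R^0\le R^1$, and Lemma~\ref{lem:order} gives $U^0\ge U^1$. Together these say that $X^0\le X^1$.

Translates of weak solutions, in space and forward in time, are weak solutions. For an arbitrary pair, compare $\mu^0$ from time $s$ onwards with the translates of $\mu^1$ by $\pm W_\infty(\mu^0(s),\mu^1(s))$. This proves the second assertion.
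\end{proof}

\section{Existence in one dimension}\label{sec:ex}

Here $f$ satisfies only \eqref{F}. Then $f\ge-f_-$ for some constant $f_-\ge0$, and $F(s)=\int_\alpha^sf$ is non-negative. We prove part~1 of Theorem~\ref{th:1d} in three steps.

\step1{A particle system}
For $N\ge2$ and $x_0<\dots<x_N$, let $r_i=1/(N(x_i-x_{i-1}))$, and consider
\begin{equation}\label{ode}
\dot x_0=-f(r_1),\qquad \dot x_i=N(r_i-r_{i+1})\quad(0<i<N),\qquad \dot x_N=f(r_N).
\end{equation}
With $X_0$ the quantile function of $\mu_0$, the initial positions are
\[
x_i(0)=\bigl(1-\tfrac1N\bigr)X_0\bigl(\tfrac iN\bigr)+\tfrac1N\bigl(L_0+\tfrac iN(R_0-L_0)\bigr).
\]

\begin{Lemma}\label{lem:ode}
System \eqref{ode} has a global solution, along which $\max\{\alpha,r_1,\dots,r_N\}$ is non-increasing. For each $Y\in C^2([0,1])$ with $Y'>0$ there is a constant $c$, independent of $N$, such that $\max_i\bigl(x_i(t)-Y(i/N)\bigr)-ct$ is non-increasing and $\min_i\bigl(x_i(t)-Y(i/N)\bigr)+ct$ is non-decreasing.
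\end{Lemma}

\step2{Estimates}
Let $\ell=x_N-x_0$ and $D=N\sum_{i=1}^{N-1}(r_{i+1}-r_i)^2$.

\begin{Lemma}\label{lem:est}
For each $\tau>0$ there is a constant $C_\tau$, independent of $N$, such that
\[
\sup_{t\ge\tau}\Bigl(\ell+\frac1\ell+\max_ir_i+D\Bigr)+\int_\tau^\infty\frac1N\sum_i\dot r_i^2\,dt\le C_\tau.
\]
If $\mu_0$ is regular, then $\tau=0$ is allowed.
\end{Lemma}

\step3{Convergence}
Let $X^N(t,\cdot)$ be the piecewise linear function with $X^N(t,i/N)=x_i(t)$. It is the quantile function of the density $\rho^N=\sum_ir_i1_{(x_{i-1},x_i)}$.

\begin{Lemma}\label{lem:conv}
Along a subsequence, $X^N\to X$ in $L^2(0,1)$ and $(x_0,x_N,r_1,r_N)\to(L,R,\rho_-,\rho_+)$, locally uniformly for $t>0$. The limit is a weak solution with the properties listed in part~1 of Theorem~\ref{th:1d}. If $\mu_0$ is regular, then $\rho_\pm$ are continuous on $[0,\infty)$, with $\rho_-(0)=1/X_0'(0)$ and $\rho_+(0)=1/X_0'(1)$.
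\end{Lemma}

\subsection{Proof of Lemma~\ref{lem:ode}}

Peano's theorem gives a local solution. If $r_i$ is maximal and $r_i\ge\alpha$, then $\dot x_{i-1}\le0\le\dot x_i$, so that $\dot r_i\le0$. This proves the bound on the densities.

Let $s_i$ be the densities of the configuration $Y(i/N)$. Choose $c\ge f_-$, independent of $N$, such that $N|s_i-s_{i+1}|\le c$ and $|f|\le c$ on $[0,\max s_i]$. At an index $i$ where $x_i-Y(i/N)$ is maximal, we have $r_i\le s_i$ if $i\ge1$, and $r_{i+1}\ge s_{i+1}$ if $i<N$. In each of the three cases of \eqref{ode} this gives $\dot x_i\le c$. The minimum is treated in the same way. The particles therefore neither collide nor escape in finite time, and the solution is global. \qed

\subsection{Proof of Lemma~\ref{lem:est}}

Define
\[
E^N=\frac1N\sum_i\log r_i+\alpha\ell,\qquad I=\frac D2+F(r_1)+F(r_N).
\]
Since $\dot r_i=-Nr_i^2(\dot x_i-\dot x_{i-1})$, a summation by parts gives
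\begin{equation}\label{Edot}
\dot E^N=-D-(r_1-\alpha)f(r_1)-(r_N-\alpha)f(r_N)\le-D.
\end{equation}
By \eqref{ode}, $\partial I/\partial r_i=\dot x_i-\dot x_{i-1}$ for every $1\le i\le N$. Hence
\begin{equation}\label{Idot}
\dot I=-\frac1N\sum_i\frac{\dot r_i^2}{r_i^2}.
\end{equation}
The inequalities of Jensen and Cauchy--Schwarz, together with $\min r_i\le1/\ell$, give
\begin{equation}\label{basic}
E^N\ge\alpha\ell-\log\ell,\qquad |r_i-r_j|\le\sqrt{D|i-j|/N},\qquad\max_ir_i\le1/\ell+\sqrt D.
\end{equation}

We have $\dot\ell\ge-2f_-$. With Lemma~\ref{lem:ode} this shows that $1/C\le\ell\le C$ on an interval $[0,\tau_0]$ that does not depend on $N$. There $E^N\le C+\log(C+\sqrt D)$. So there are $C_1,c_1>0$ such that $D\ge c_1e^{2E^N}$ whenever $E^N\ge C_1$, and then $\frac d{dt}e^{-2E^N}\ge2c_1$ by \eqref{Edot}. Since $E^N$ is non-increasing, it follows that $E^N(t)\le C_\tau$ for $t\ge\tau/2$.

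By \eqref{basic}, $\ell$ and $1/\ell$ are bounded for $t\ge\tau/2$, and $E^N$ is bounded below. By \eqref{Edot} there is then a time $t_*\in[\tau/2,\tau]$ with $D(t_*)\le C_\tau$. At that time $\max r_i$ is bounded by \eqref{basic}, and hence so is $I$. The assertion now follows from Lemma~\ref{lem:ode}, \eqref{Idot} and $D\le2I$. If $\mu_0$ is regular, then $E^N(0)$, $I(0)$ and $\max r_i(0)$ are bounded, and we take $t_*=0$. \qed

\subsection{Proof of Lemma~\ref{lem:conv}}

Let $\tau\le s<t\le s+1$ and $k=\lceil N(t-s)^{1/2}\rceil$. Comparing $r_N$ with the average of the last $k$ densities, we obtain from \eqref{basic} and Lemma~\ref{lem:est}
\[
|r_N(t)-r_N(s)|\le C\sqrt{k/N}+C\sqrt{N(t-s)/k}\le C\bigl((t-s)^{1/4}+N^{-1/2}\bigr).
\]
The same holds for $r_1$. Moreover $\|\partial_tX^N\|_{L^2}^2\le\frac1N\sum\dot x_i^2\le C_\tau$, and bounded sets of monotone functions are precompact in $L^2(0,1)$. The Arzel\`a--Ascoli argument gives the stated convergence, up to $t=0$ if $\mu_0$ is regular. In the limit $L<R$, $R'=f(\rho_+)$ and $L'=-f(\rho_-)$, with $\rho_\pm$ continuous. The measure $m_t$ with quantile function $X(t,\cdot)$ has density at most $C_\tau$ for $t\ge\tau$.

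For a test function $\xi$, summation by parts gives the exact identity
\[
\frac d{dt}\frac1N\sum_{i=1}^{N-1}\xi(t,x_i)=\frac1N\sum_{i=1}^{N-1}\xi_t(t,x_i)+\int\xi_{xx}\rho^N\,dx-r_N\xi_x(t,x_N)+r_1\xi_x(t,x_0).
\]
Both $\rho^N$ and $\frac1N\sum\delta_{x_i}$ converge weakly to $m_t$. Integrating in time and passing to the limit, we obtain \eqref{weak}.

We turn to the initial condition. Given $\e>0$, choose $Y\in C^2([0,1])$ with $Y'>0$, $\inf(Y-X_0)>0$, $Y(1)\le R_0+\e$ and $\int_0^1(Y-X_0)\le\e$. Lemma~\ref{lem:ode} gives $X(t,\cdot)\le Y+ct$ and $R(t)\le R_0+\e+ct$. Symmetric lower bounds hold for $X$ and $L$. Since also $R(t)\ge R_0-f_-t$ and $L(t)\le L_0+f_-t$, the solution is continuous at $t=0$, with value $\mu_0$.

Finally, Jensen's inequality on each interval $[X_0(\frac{i-1}N),X_0(\frac iN)]$ gives $E^N(0)\le E(\mu_0)-\log(1-\frac1N)$. Since $E^N=E(\rho^N,x_0,x_N)$, the inequality $E(\mu(t))\le E(\mu_0)$ follows from \eqref{Edot} and the weak lower semicontinuity of the entropy. \qed

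\section{Finite exponents and sharpness}\label{sec:Wp}

\subsection{Proof of the estimate \eqref{Wp}}

By Theorem~\ref{th:comp}, each of the two solutions is the limit of the scheme \eqref{ode}. Let $x$ and $y$ be the two particle solutions, with densities $r_i$ and $s_i$, and let $\xi=x-y$. Put $c_i=Nr_is_i$ for $1\le i\le N$, and $c_0=c_{N+1}=0$. Then $r_i-s_i=-c_i(\xi_i-\xi_{i-1})$, and \eqref{ode} gives
\[
w_i\dot\xi_i=(A\xi)_i:=c_{i+1}(\xi_{i+1}-\xi_i)-c_i(\xi_i-\xi_{i-1}),\qquad 0\le i\le N.
\]
Here $w_i=1/N$ for $0<i<N$, while
\[
w_0=\frac{r_1-s_1}{f(r_1)-f(s_1)},\qquad w_N=\frac{r_N-s_N}{f(r_N)-f(s_N)},
\]
with $0/0$ read as $\beta$. The boundary weights lie in $[\beta_1,\beta_2]$, but we have no control of their time derivatives. We therefore argue by duality.

Let $\omega^N=(\beta,\frac1N,\dots,\frac1N,\beta)$. Fix $T>0$, and solve the linear system
\[
-\dot\lambda=Aq,\qquad q_i=\lambda_i/w_i,\qquad\lambda(T)=\omega^N,
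\]
whose coefficients are bounded and measurable on $[0,T]$. The off-diagonal entries of $A$ are non-negative, so $\lambda\ge0$, and $\sum\lambda_i$ is constant. For $\Phi(z)=|z|^p$ with $p>1$, convexity gives $w_i\frac d{dt}\Phi(\xi_i)\le(A\Phi(\xi))_i$. As $A$ is symmetric, $\sum\lambda_i\Phi(\xi_i)$ is non-increasing. Thus
\begin{equation}\label{dual}
\sum_i\omega^N_i|\xi_i(T)|^p\le\sum_i\lambda_i(0)|\xi_i(0)|^p.
\end{equation}

We claim that $\lambda_i(0)\le\kappa\,\omega_i^N$, where $\kappa=\beta_2/\beta_1$. Let a prime denote the derivative in the reversed time $T-t$, and set
\[
P_i=\lambda_0+\dots+\lambda_{i-1}-\frac{i-1}N,\qquad 1\le i\le N.
\]
Then $P_i=\beta$ at $t=T$, and $P_i'=c_i(q_i-q_{i-1})$, where
\[
q_0=\frac{P_1}{w_0},\qquad q_i=1+N(P_{i+1}-P_i)\quad(0<i<N),\qquad q_N=\frac{\beta_1+\beta_2-P_N}{w_N}.
\]
If $P_i$ is maximal and $P_i\ge\beta_2$, these formulas show that $q_i\le1\le q_{i-1}$, so that $P_i'\le0$. If $P_i$ is minimal and $P_i\le\beta_1$, all three inequalities are reversed. Hence $\beta_1\le P_i\le\beta_2$ at all times.

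It follows that $\lambda_0,\lambda_N\le\beta_2\le\kappa\beta$ and $q_0,q_N\le\kappa$. For $0<i<N$ we have $q_i'=N(Aq)_i$ and $q_i=1$ at $t=T$, so the maximum principle gives $q_i\le\kappa$. This proves the claim. Letting $N\to\infty$ in \eqref{dual} yields \eqref{Wp} for $p>1$, and the case $p=1$ follows as $p\downarrow1$. \qed

\subsection{Necessity of the conditions on $f$}

The `if' statements in parts~2 and~4 of Theorem~\ref{th:1d} follow from Theorem~\ref{th:comp} and from \eqref{Wp}, started at an arbitrary time. For the converse statements we use the solutions with regular data from Lemma~\ref{lem:conv}.

Suppose that $f(s_0)>f(s_1)$ for some $0<s_0<s_1$, and start from $X^i(z)=z/s_i$. At $t=0$ we have $W_\infty=R^0-R^1$ and $(R^0-R^1)'=f(s_0)-f(s_1)>0$. So $W_\infty$ increases, which completes part~2.

Suppose next that $W_{p,\beta}$ is non-increasing along all pairs, for some $p<\infty$. For each $b\in\R$ the quantile function $b+z/\alpha$ defines a stationary solution. As $b\to\pm\infty$,
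\[
\int\Bigl|b+\frac z\alpha-X\Bigr|^pd\omega=(1+2\beta)|b|^p\pm p|b|^{p-1}\int\Bigl(\frac z\alpha-X\Bigr)d\omega+o(|b|^{p-1}).
\]
Using both signs, we see that $\int X\,d\omega$ is constant along every solution. By \eqref{weak} its derivative is $(\beta f(\rho_+)-\rho_+)-(\beta f(\rho_-)-\rho_-)$. Regular data with $\rho_-(0)=\alpha$ and $\rho_+(0)=s$ now give $\beta f(s)=s-\alpha$ for all $s>0$. This completes the proof of Theorem~\ref{th:1d}. \qed

\section{Classical solutions in higher dimensions}\label{sec:cl}

We make the assumptions of Theorem~\ref{th:cl}. We write $\|\cdot\|_l$ for the spatial $C^l$ norm, and $|\cdot|_{l,J}$ for the parabolic $C^{l,l/2}$ norm over a time interval $J$. In terms of $u=\rho\circ\Theta_h-\alpha$, problem \eqref{pb} reads
\begin{gather}
u_t=\mathcal L_hu\ \text{ in }\Omega_*,\qquad\mathcal B_hu+k(u)u=0\ \text{ on }\Sigma,\label{ueq}\\
h_t=f(\alpha+u)\,\Lambda(y,h,\nabla h)\ \text{ on }\Sigma.\label{heq}
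\end{gather}
Here $k(u)=(\alpha+u)f(\alpha+u)/u$ is positive and of class $C^3$, with $k(0)=\alpha/\beta$. The operator $\mathcal L_h$ is elliptic and has no term of order zero, and its coefficients depend smoothly on $h,\nabla h,\nabla^2h,h_t$. The oblique derivative $\mathcal B_h$ depends smoothly on $h,\nabla h$. For $h=0$ these operators are $\Delta$ and $\partial_\nu$.

\subsection{The Wasserstein estimate}

Consider two classical solutions of equal mass. Let $\chi^i=1_{\Omega_{h^i}}$ and $m^i=\chi^i\rho^i$. On $\Sigma$ define $\eta=h^0-h^1$, $w=u^0-u^1$, $\Lambda^i=\Lambda(y,h^i,\nabla h^i)$, and
\[
q=\int_0^1f'(\alpha+u^1+\theta w)\,d\theta,\qquad B=\frac{j(y,h^0)}{q\,\Lambda^0},\qquad
\mathcal N=W_2^2(m^0,m^1)+\int_\Sigma B\eta^2 .
\]

\begin{Proposition}\label{prop:stab}
For almost every $t$,
\[
\mathcal N'\le C\bigl(\|u^0\|_2+\|u^1\|_2\bigr)\mathcal N,
\]
where $C$ depends only on $\Sigma$, $f$, and upper bounds for $\|h^i\|_2$, $\|u^i\|_2$ and $1/\rho^i$.
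\end{Proposition}

\begin{proof}
Let $K=K(t)$ denote various multiples of $\|u^0\|_2+\|u^1\|_2$ by such constants. Apply a linear extension operator to $\log(1+u^i/\alpha)$ and compose with $\Theta_{h^i}^{-1}$. This extends $\rho^i$ to a positive function on $\R^d$, still called $\rho^i$, such that $g^i=\log\rho^i$ satisfies $\|g^i-\log\alpha\|_2\le K$.

By \eqref{lin}, $\partial_tm^i=\dv(m^i\nabla g^i)$. Thus $m^i$ is transported by the flow of the Lipschitz field $-\nabla g^i$, and $W_2^2$ is Lipschitz in time. Moving an optimal plan $\pi$ along the two flows and using Taylor's formula, we obtain
\begin{align*}
\frac12\frac d{dt}W_2^2&\le\int\bigl[\nabla g^0(x)\cdot(x'-x)+\nabla g^1(x')\cdot(x-x')\bigr]d\pi(x,x')\\
&\le\int\bigl[g^0(x')-g^0(x)+g^1(x)-g^1(x')\bigr]d\pi+KW_2^2\\
&=-\int(g^0-g^1)(m^0-m^1)\,dx+KW_2^2 .
\end{align*}
Since $\rho^0(g^0-g^1)\ge\rho^0-\rho^1\ge\rho^1(g^0-g^1)$, we have pointwise
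\[
(g^0-g^1)(m^0-m^1)\ge(\chi^0-\chi^1)(\rho^0-\rho^1).
\]
For $s$ between $h^1(y)$ and $h^0(y)$, the value of $\rho^0-\rho^1$ at $\Psi(y,s)$ differs from $w(y)$ by at most $K|\eta|$. Also $|j(y,s)-j(y,h^0)|\le C|\eta|$ and $|w|\le K$. Integrating in the coordinates $(y,s)$, we conclude that
\begin{equation}\label{bulk}
\frac12\frac d{dt}W_2^2\le-\int_\Sigma j(y,h^0)\,\eta w+KW_2^2+K\int_\Sigma\eta^2 .
\end{equation}

For the boundary, write $\Lambda^0-\Lambda^1=b\cdot\nabla\eta+b_0\eta$, where $b_0$ is bounded and the tangent field $b$ is bounded in $C^1(\Sigma)$. With $f^1=f(\alpha+u^1)$, equation \eqref{heq} gives
\[
\eta_t=q\Lambda^0w+f^1(b\cdot\nabla\eta+b_0\eta).
\]
We have $\|f^1\|_1\le K$, and $\|h^0_t\|_1+\|u^0_t\|_0+\|u^1_t\|_0\le K$ by \eqref{ueq}--\eqref{heq}. Hence $|B_t|\le K$, and an integration by parts on $\Sigma$ yields
\begin{align*}
\frac12\frac d{dt}\int_\Sigma B\eta^2&=\int_\Sigma j(y,h^0)\,\eta w+\frac12\int_\Sigma\bigl[B_t-\dv_\Sigma(Bf^1b)+2Bf^1b_0\bigr]\eta^2\\
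&\le\int_\Sigma j(y,h^0)\,\eta w+K\int_\Sigma\eta^2 .
\end{align*}
When this is added to \eqref{bulk}, the terms containing $w$ cancel. Since $B$ is bounded away from zero, the assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cl}}

The weight $B$ is bounded above and below. Proposition~\ref{prop:stab} and Gronwall's lemma therefore give the estimate in part~1, and with it uniqueness. For existence we first solve \eqref{heq} with a given speed.

\begin{Lemma}\label{lem:HJ}
There are $\e_1\in(0,1]$ and $C_0$, depending only on $\Sigma$, $\gamma$ and upper bounds for $\|h_0\|_{2+\gamma}$ and $1/(a-\|h_0\|_0)$, with the following property. Let $T\le\infty$, and let $c$ be locally of class $C^{2+\gamma,1+\gamma/2}$, with $\bar c:=\int_0^T\|c\|_{2+\gamma}\,dt\le\e_1$. Then $h_t=c\,\Lambda(y,h,\nabla h)$ has a unique $C^1$ solution with $h(0)=h_0$ and $|h|<a$. On every interval $J$ of length at most one,
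\[
|h|_{2+\gamma,J}\le C_0\bigl(\|h_0\|_{2+\gamma}+\bar c+|c|_{1+\gamma,J}+|c|_{1+\gamma,J}^2\bigr).
\]
\end{Lemma}

\begin{proof}
In local coordinates the characteristic system is
\[
\dot y=-c\Lambda_p,\qquad\dot z=c(\Lambda-p\cdot\Lambda_p),\qquad\dot p=\Lambda\nabla c+c(\Lambda_y+p\Lambda_s).
\]
On bounded sets its right-hand side has $C^{1+\gamma}$ norm at most $C\|c(t)\|_{2+\gamma}$. For small $\e_1$ the flow is therefore within $C\bar c$ of the identity in $C^{1+\gamma}$. It maps the graph of $(h_0,\nabla h_0)$ to a $C^{1+\gamma}$ graph over $\Sigma$, which is the graph of $(h,\nabla h)(t)$. Hence $\|h(t)\|_{2+\gamma}\le C(\|h_0\|_{2+\gamma}+\bar c)$.

The equation now gives $\|h_t\|_{1+\gamma}\le C\|c\|_{1+\gamma}$. By interpolation, $\nabla^2h$ is $\gamma$-H\"older continuous in time. The time regularity of $h_t=c\Lambda$ follows from that of $c$, $h$ and $\nabla h$. For uniqueness, note that two $C^1$ solutions have the same gradient at an extremum of their difference, and apply Gronwall's lemma.
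\end{proof}

Given a pair $(h,u)$ with initial values $(h_0,u_0)$, let $\hat u$ solve
\[
\hat u_t=\mathcal L_h\hat u,\qquad\mathcal B_h\hat u+k(u)\hat u=0,\qquad\hat u(0)=u_0,
\]
and let $\hat h$ be given by Lemma~\ref{lem:HJ} with $c=f(\alpha+\hat u)|_\Sigma$. We use the Schauder theory of the oblique derivative problem \cite[Chapter~IV, Theorems~5.3 and~10.1]{LSU}. If the interior coefficients are in $C^{\gamma,\gamma/2}$, the boundary coefficients are in $C^{1+\gamma,(1+\gamma)/2}$, and $u_0$ satisfies the boundary condition, then there is a unique solution in $C^{2+\gamma,1+\gamma/2}$. Its norm is bounded by $C\|u_0\|_{2+\gamma}$ on $[0,1]$, and by $C\sup_{[t-1,t+1]}\|\hat u\|_0$ on $[t,t+1]$ for $t\ge1$. This applies when $|h|_{2+\gamma}$ and $|u|_{1+\gamma}$ are bounded.

\step1{Short times}
On $J=[0,T]$, $T\le1$, consider the pairs with
\[
|h|\le a,\qquad|h|_{2+\gamma,J}\le M,\qquad|u-u_0|_{1+\gamma,J}\le1,\qquad\alpha+u\ge\tfrac12\min\rho_0 .
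\]
Then $|\hat u|_{2+\gamma,J}\le C(M)$, and by interpolation $|\hat u-u_0|_{1+\gamma,J}\le C(M)T^\theta$ for some $\theta>0$. For small $T$, depending on $M$, the function $\hat u$ thus satisfies the constraints on $u$. Moreover $\bar c\le\e_1$, and $|c|_{1+\gamma,J}$ is bounded independently of $M$. Lemma~\ref{lem:HJ} bounds $|\hat h|_{2+\gamma,J}$ independently of $M$. Choosing first $M$ and then $T$, we find that the set is mapped into itself.

\step2{Small data}
On $[0,\infty)$ consider the pairs with $|h|_{2+\gamma,J}+|u|_{1+\gamma,J}\le\e_2$ for every unit interval $J$. Let $\varphi>0$ solve $-\Delta\varphi=1$ in $\Omega_*$, with $\partial_\nu\varphi+k(0)\varphi=1$ on $\Sigma$. Fix $\e_2$ so small that $-\mathcal L_h\varphi\ge\frac12$ and $\mathcal B_h\varphi+k(u)\varphi\ge\frac12$ for all these pairs. Then $e^{-\lambda t}\varphi$ is a supersolution for $\lambda=1/(2\max\varphi)$. The maximum principle, the Schauder estimates and Lemma~\ref{lem:HJ} give
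\begin{equation}\label{decay}
|\hat u|_{2+\gamma,[t,t+1]}\le C\e e^{-\lambda t},\qquad|\hat h|_{2+\gamma,[t,t+1]}\le C\e .
\end{equation}
For small $\e_0$ this set is also mapped into itself.

\step3{Conclusion}
Both sets are non-empty, convex, and compact for locally uniform convergence. The map $(h,u)\mapsto(\hat h,\hat u)$ is continuous in this topology: by the H\"older bounds, any limit point of the images solves the limiting problems, and these have unique solutions. The Schauder--Tychonoff theorem provides a fixed point, which solves \eqref{ueq}--\eqref{heq}.

In the case of small data, \eqref{decay} and \eqref{heq} show that $u\to0$ in $C^{2+\gamma}$ and that $h$ converges in $C^{1+\gamma}$, both exponentially. For two such solutions we have $B=\beta(1+O(\e))$ and $\int_0^\infty(\|u^0\|_2+\|u^1\|_2)\,dt\le C\e$. Proposition~\ref{prop:stab} then gives $\cD(t)\le(1+C\e)\cD(s)$. \qed

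\section{Non-uniqueness in higher dimensions}\label{sec:non}

In this section $d\ge2$, $f$ satisfies \eqref{F}, and $\rho_0>0$ is H\"older continuous. Let $h$ be such that $\varrho[h]>0$, and such that $c[h]:=f(\varrho[h])|_\Sigma$ does not vanish. We define the \emph{defect}
\[
e[h]=\frac{h_t}{c[h]}-\Lambda(y,h,\nabla h).
\]
Such an $h$ gives a Lipschitz solution precisely when $e[h]=0$ a.e. We call $h$ a \emph{strict subsolution} if $h\in C^1$, $|h|<a$ and $e[h]>0$ on $[0,T]\times\Sigma$. In words, the interface moves in the direction prescribed by the kinetic law, but faster.

\begin{Theorem}\label{th:hp}
Let $\bar h$ be a strict subsolution and $\e>0$. Then there is a Lipschitz solution $h$, with the same $\rho_0$, such that $h=\bar h$ at $t=0$ and at $t=T$, and
\[
\sup|h-\bar h|\le\e,\qquad\sup\bigl|\varrho[h]-\varrho[\bar h]\bigr|\le\e .
\]
\end{Theorem}

We first set up a function space. Let $c_0=\frac12\min|c[\bar h]|$ and $K=1+\max|\bar h_t|$. Choose $M$ such that the inequalities $|h|\le a$, $|h_t|\le K$ and $\Lambda(y,h,\nabla h)\le K/c_0$ imply $|h_t|+|\nabla h|\le M$. By Lemma~\ref{lem:lin} there is $\e'\in(0,\e]$ such that every $h\in\cH_M$ with $|h-\bar h|\le\e'$ satisfies
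\[
\varrho[h]>0,\qquad|c[h]|\ge c_0,\qquad\bigl|\varrho[h]-\varrho[\bar h]\bigr|\le\e.
\]
Let $\cS_0$ be the set of strict subsolutions $h\in\cH_M$ with $|h-\bar h|<\e'$, $|h_t|<K$ and $h(T)=\bar h(T)$. It contains $\bar h$. Its closure $\cS$ in $\cH_M$ is a complete metric space.

\begin{Lemma}\label{lem:pert}
There is $c_1>0$ such that every $g\in\cS_0$ is the uniform limit of a sequence $g_l\in\cS_0$ with
\[
\liminf_{l\to\infty}\|\nabla g_l-\nabla g\|_{L^2}\ge c_1\|e[g]\|_{L^2}.
\]
\end{Lemma}

\begin{proof}
Fix a finite atlas of $\Sigma$ in which the first coordinate satisfies $1/C\le|\nabla y_1|\le C$. This is where we use $d\ge2$. One chart $O$ carries a fixed fraction of the $L^2$ norm of the positive continuous function $e[g]$. Choose $\phi\in C_c^\infty((0,T)\times O)$ with $0\le\phi\le e[g]/C'$ and $\|\phi\|_{L^2}\ge c\|e[g]\|_{L^2}$. Here $C'$ is $2C$ times the Lipschitz constant of $\Lambda$ in $p$, and $c>0$ does not depend on $g$. Put
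\[
g_l=g+l^{-1}\phi\,\sin(ly_1).
\]
Then $g_l\to g$ and $\partial_tg_l\to\partial_tg$ uniformly, while $\nabla g_l=\nabla g+\phi\cos(ly_1)\nabla y_1+O(1/l)$. Consequently
\[
\Lambda(y,g_l,\nabla g_l)\le\Lambda(y,g,\nabla g)+\tfrac12e[g]+o(1)=\frac{g_t}{c[g]}-\tfrac12e[g]+o(1),
\]
uniformly. For large $l$ the right-hand side is less than $K/c_0$, so $g_l\in\cH_M$. By Lemma~\ref{lem:lin}, $c[g_l]\to c[g]$ uniformly. Hence $e[g_l]\ge\frac12e[g]-o(1)$, and $g_l\in\cS_0$ for large $l$. Finally, $\|\nabla g_l-\nabla g\|_{L^2}^2\to\frac12\iint\phi^2|\nabla y_1|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hp}]
Consider the map $h\mapsto(h_t,\nabla h)$ from $\cS$ to $L^2$. Its coefficients with respect to an orthonormal basis of smooth, compactly supported fields are continuous on $\cS$. It is therefore a pointwise limit of continuous maps, and by Baire's theorem it has a point of continuity $h$.

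Take $h_k\in\cS_0$ with $h_k\to h$. The derivatives of $h_k$ converge in $L^2$, and $c[h_k]\to c[h]$ uniformly, so $e[h_k]\to e[h]$ in $L^2$. By Lemma~\ref{lem:pert} there are $g_k\in\cS_0$ with $|g_k-h_k|\le1/k$ and
\[
\|\nabla g_k-\nabla h_k\|_{L^2}\ge\tfrac12c_1\|e[h_k]\|_{L^2}.
\]
Both sequences converge to the point of continuity $h$, so the left-hand side tends to zero. Hence $e[h]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}]
The energy identity was derived after Lemma~\ref{lem:lin}.

For part~1, let $\varsigma$ be the sign of $f(\rho_0)$, which is locally constant on $\Sigma$. Fix $b_0>\max_\Sigma|f(\rho_0)|$, and put $\bar h_b=b\,\varsigma\,t$ for $b\in[b_0,b_0+1]$. For these functions $\Lambda=1$. By Lemma~\ref{lem:lin} the family $\varrho[\bar h_b]$ is compact, and thus equicontinuous at $t=0$. So every $\bar h_b$ is a strict subsolution on a common interval $[0,T]$. Theorem~\ref{th:hp} gives solutions with $h(T)=b\,\varsigma\,T$, and these are distinct for distinct $b$.

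For part~2 we construct a subsolution on $[0,\infty)$, and replace it by a solution on one unit interval at a time.

\step1{An explicit subsolution}
Let $\varphi(|x|)$ be the smooth radial solution of $-\Delta\varphi=\varphi$ in $\R^d$ with $\varphi(0)=1$. Let $\lambda_1$ be the first positive Neumann eigenvalue of the unit ball. Fix $\theta>0$ such that $4\theta^2\le\lambda_1$, and such that $\frac12\le\varphi(z)\le1$ and $-\varphi'(z)\ge z/(2d)$ on $[0,2\theta]$. Choose $r>0$ with $\theta^2/(4\alpha dr)>2k_0$. Set $\Omega_*=B_r$, $a=r/5$ and $\lambda=\theta^2/r^2$, and define
\[
\bar\rho(t,x)=\alpha+\e e^{-\lambda t}\varphi(\theta|x|/r),\qquad
\bar R'=-\frac{\partial_{|x|}\bar\rho}{\bar\rho}\Big|_{|x|=\bar R},\qquad\bar R(0)=r.
\]
Take $\e\le\alpha/2$ so small that $\bar h:=\bar R-r$ stays in $[0,a/2]$ for all time. Then $\bar\rho$ solves \eqref{lin} in the balls $B_{\bar R(t)}$, and $\bar R'>2k_0\e e^{-\lambda t}$. Any density with
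\begin{equation}\label{tube}
|\rho-\bar\rho|\le\tfrac14\e e^{-\lambda t}
\end{equation}
satisfies $0<f(\rho)\le\frac54k_0\e e^{-\lambda t}<\bar R'$. So $\bar h$ is a strict subsolution whenever the solution of the linear problem satisfies \eqref{tube}.

\step2{Decay of perturbations}
Let $w$ solve the linear problem in these balls for $t\ge t_0$, with $\int w=0$. By \eqref{chain}, the sign of $\bar R'$, and Poincar\'e's inequality,
\[
\frac d{dt}\int w^2\le-2\int|\nabla w|^2\le-2\lambda\int w^2 .
\]
Part~2 of Lemma~\ref{lem:lin}, applied on unit intervals, then gives
\begin{equation}\label{wdecay}
\sup|w(t)|\le Ce^{-\lambda(t-t_0)}\sup|w(t_0)|,
\end{equation}
with $C$ independent of $t_0$.

\step3{Iteration}
Call a H\"older continuous density on $B_{\bar R(k)}$ \emph{admissible at time $k$} if its continuation $\rho$ by the linear problem in the balls $B_{\bar R(t)}$ satisfies
\[
|\rho-\bar\rho|\le\tfrac14(1-2^{-k})\,\e e^{-\lambda t}\qquad\text{for }t\ge k.
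\]
The datum $\bar\rho(0)$ is admissible at time $0$. For an admissible density at time $k$, Step~1 shows that $\bar h$ is a strict subsolution on $[k,k+1]$. Theorem~\ref{th:hp} gives a solution on this interval that ends in $B_{\bar R(k+1)}$. Its final density has the same mass as the linear continuation and is as close to it as we wish. By \eqref{wdecay} we can thus make it admissible at time $k+1$. Concatenation gives a Lipschitz solution on $[0,\infty)$.

On the first interval we may replace $\bar h$ by $\bar h+\vartheta\sin\pi t$ for any small $\vartheta$. By Lemma~\ref{lem:lin} this is still a strict subsolution, with a final density close to $\bar\rho(1)$. Each of these functions is therefore a uniform limit on $[0,1]$ of global solutions with initial datum $(B_r,\bar\rho(0))$. Hence there are infinitely many such solutions.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:lin}}

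By mollification, \eqref{lin} extends to Lipschitz test functions. The map $(t,x)\mapsto(t,\Theta_{h(t)}(x))$ is bi-Lipschitz. In the collar its Jacobian is
\[
J=\bigl(1+\psi'(s)h\bigr)\,\frac{j(y,s+\psi(s)h)}{j(y,s)},
\]
and outside the collar $J=1$. This formula contains no derivative of $h$, so $J$ is Lipschitz in $(t,x)$, and it is bounded away from zero. Let $A=D\Theta^{-1}D\Theta^{-T}$ and $b=D\Theta^{-1}\partial_t\Theta$. In terms of $\varrho=\rho\circ\Theta$ and $V=J\varrho$, equation \eqref{lin} is the weak form of
\begin{equation}\label{fixed}
V_t=\dv\bigl(JA\nabla\varrho+Vb\bigr)=\dv\bigl(A\nabla V+(b-A\nabla\log J)V\bigr)\qquad\text{in }\Omega_*,
\end{equation}
with zero flux through $\Sigma$. The coefficients are bounded and $A$ is uniformly elliptic, with constants that are uniform on $\cH_M$.

The standard energy theory gives a unique solution in $L^2(H^1)\cap H^1((H^1)')$, with uniform bounds and with constant mass. The De Giorgi--Nash estimates \cite[Chapter~III, \S\S7, 8, 10]{LSU} bound the supremum of a solution of such an equation locally by its $L^2$ norm, and its H\"older norm by its supremum. They hold up to $t=0$ when the corresponding norm of the initial datum is included. They hold up to $\Sigma$ as well, since flattening the boundary and reflecting evenly preserves the form of \eqref{fixed}. This proves part~2, and gives a H\"older bound for $\varrho[h]$ that is uniform on $\cH_M$.

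Now let $h_k\to h$ in $\cH_M$, with solutions $\rho_k$ on the sets $Q_k$. Along a subsequence, $\varrho[h_k]$ converges uniformly and weakly in $L^2(H^1)$ to some $\varrho$. Put $\rho=\varrho\circ\Theta_h^{-1}$. The maps $\Theta_{h_k}$ and their inverses converge uniformly, and $\partial Q$ is a null set. Hence $1_{Q_k}\rho_k\to1_Q\rho$ boundedly and a.e. The fields $1_{Q_k}\nabla\rho_k$ are bounded in $L^2$. Any weak limit of them equals $\nabla\rho$ in $Q$ and vanishes outside $\overline Q$. So $\rho$ satisfies \eqref{lin}, and $\varrho=\varrho[h]$ by uniqueness. This proves part~1.

For part~3, let $\Gamma(s)=\Phi(s)-s\Phi'(s)$, so that $\Gamma'=-s\Phi''$. Since $J$ is Lipschitz, the chain rule in $L^2(H^1)\cap H^1((H^1)')$ and \eqref{fixed} give
\begin{align*}
\frac d{dt}\int_{\Omega_*}J\Phi(\varrho)&=\langle V_t,\Phi'(\varrho)\rangle+\int_{\Omega_*}J_t\,\Gamma(\varrho)\\
&=-\int_{\Omega_*}J\Phi''(\varrho)A\nabla\varrho\cdot\nabla\varrho+\int_{\Omega_*}\bigl[Jb\cdot\nabla\Gamma(\varrho)+J_t\,\Gamma(\varrho)\bigr].
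\end{align*}
The field $b$ points along the normal fibres of the collar, and differentiation in $s$ shows that $\dv(Jb)=J_t$. The last integral therefore equals $\int_\Sigma\Gamma(\varrho)\,h_t\,j(y,h)$, which is $\int_{\partial\Omega(t)}\Gamma(\rho)v_n$. This is \eqref{chain}. \qed

\end{document}
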